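\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\eps{\varepsilon}
\def\q{{\bf q}}

\title{Oscillatory solutions of the curved 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $3$-body problem in hyperbolic $3$-space has oscillatory solutions. If two masses are equal and the third is arbitrary, every combination of hyperbolic, parabolic, bounded, and oscillatory behavior in the past and in the future occurs, for each negative energy and all sufficiently small nonzero angular momenta. We also show that two bodies cannot oscillate unless both their energy and a quadratic invariant of their momentum vanish.
\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of bodies that attract each other in a space of constant negative curvature. In Euclidean space, the possible final motions of three bodies were listed by Chazy in 1922, \cite{Chazy}. His list contains a type for which he had no example: the system becomes arbitrarily large, yet returns infinitely often to a bounded size. Such motions are called {\it oscillatory}. Sitnikov found the first ones in 1960, \cite{Sit}. Alekseev then showed that, when one mass is small, the past and future types can be combined freely, \cite{Ale}; see also \cite{Moser}. Moeckel used orbits passing near triple collision to treat large sets of masses, \cite{Moe84}, \cite{Moe07}. More recent results cover the restricted planar problem, \cite{GMS}, and the planar problem with masses that are not all equal, \cite{GMPS}.

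Gravitation in hyperbolic space goes back to Bolyai and Lobachevsky. Much is known about its relative equilibria, \cite{DPS}, \cite{Diacu}, \cite{GMPR}, \cite{BGMM}, and about the non-integrability of its $2$-body problem, \cite{Shch}. To our knowledge, however, the existence of oscillatory solutions has not been decided for any choice of masses. It does not follow from the Euclidean results by taking the curvature small, because an oscillatory orbit visits distances at which the curvature dominates. There the attraction decays exponentially, and the motion of a cluster cannot be removed by a Galilean change of frame.

We show here that oscillatory solutions exist for three bodies. Two equal masses revolve around a geodesic while the third mass moves along it, as in Sitnikov's configuration. No mass is assumed to be small, and no mass ratio is excluded. The price is that the angular momentum must be small. The main difficulty is to rule out, for every mass ratio, that the orbits arriving parabolically from infinity are exactly those that leave parabolically. We do this with two inequalities for the angle swept by an orbit passing near triple collision, and one further estimate when the third body is heavy.

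Several of our tools are classical. The scheme of long excursions comes from \cite{Sit}, \cite{Ale}, \cite{Moser}, and the coordinates at infinity and at triple collision are adapted from McGehee, \cite{McG73}, \cite{McG74}. The isosceles collision flow, including the critical mass ratio $55/4$, was studied in \cite{Dev}, \cite{Simo}, \cite{Moe84}. One of our inequalities uses a local deformation in the manner of Marchal, \cite{Mar}, \cite{FT}, and the final construction uses stretching along paths, \cite{KY}, \cite{PZ}. We prove the versions we need.

After recalling the equations in Section 2, we introduce the isosceles solutions and state the main theorem in Section 3. We describe the flow near infinity in Section 4 and near triple collision in Section 5. In Section 6 we separate the incoming from the outgoing parabolic orbits, and in Section 7 we construct the solutions. Finally, in Section 8, we show that two bodies cannot oscillate, except possibly on one level of the first integrals.

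\section{Equations of motion}

Every negative curvature can be rescaled to $-1$. We therefore endow $\mathbb R^4$ with the product
$${\bf a}\odot{\bf b}=a_1b_1+a_2b_2+a_3b_3-a_4b_4$$
and take ${\bf H}^3$ to be the upper sheet of the hyperboloid $\q\odot\q=-1$. The distance $d_{ij}$ between $\q_i$ and $\q_j$ is given by $\cosh d_{ij}=-\q_i\odot\q_j$. The masses $m_1,\dots,m_n>0$ move according to the equations (see \cite{DPS}, \cite{Diacu})
\begin{equation}\label{motion}
\ddot\q_i=\sum_{j\ne i}\frac{m_j(\q_j-\cosh d_{ij}\,\q_i)}{\sinh^3d_{ij}}+(\dot\q_i\odot\dot\q_i)\q_i,\quad i=1,\dots,n.
\end{equation}
The energy and the momentum,
$$h=\frac12\sum_i m_i\,\dot\q_i\odot\dot\q_i-\sum_{i<j}m_im_j(\coth d_{ij}-1),\qquad {\bf J}=\sum_i m_i\,\q_i\wedge\dot\q_i,$$
are first integrals. We have normalized the potential so that it vanishes at infinity.

\begin{definition}\label{osc}
A solution of \eqref{motion} defined for all $t\ge0$ is called oscillatory in the future if
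$$\limsup_{t\to\infty}\max_{i<j}d_{ij}=\infty\quad{\rm and}\quad\liminf_{t\to\infty}\max_{i<j}d_{ij}<\infty.$$
\end{definition}

The corresponding notion for the past is obtained by reversing time.

\section{Isosceles solutions}

Let $n=3$ and $m_1=m_2$. By rescaling time, we can take $m_1=m_2=1$ and $m_3=\eps$, where $\eps>0$ is arbitrary. The half-turn about a geodesic, composed with the exchange of the first two bodies, is a symmetry of \eqref{motion}. Its fixed configurations are
\begin{align*}
\q_{1,2}&=(\pm\sinh r\cos\omega,\ \pm\sinh r\sin\omega,\ \cosh r\sinh\zeta,\ \cosh r\cosh\zeta),\\
\q_3&=(0,\ 0,\ \sinh\zeta_3,\ \cosh\zeta_3).
\end{align*}
Put $s=\zeta_3-\zeta$. Then $d_{12}=2r$ and $d_{13}=d_{23}=d$, where $\cosh d=\cosh r\cosh s$. On these configurations the Lagrangian is
$$\dot r^2+\dot\omega^2\sinh^2r+\dot\zeta^2\cosh^2r+\tfrac12\eps\dot\zeta_3^2+(\coth2r-1)+2\eps(\coth d-1).$$
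The angular momentum $c=2\dot\omega\sinh^2r$ and the axial momentum $2\dot\zeta\cosh^2r+\eps\dot\zeta_3$ are conserved.

\begin{definition}
A solution of the above form with zero axial momentum is called isosceles. It is called planar if $s\equiv0$. A zero of $s$ along a non-planar solution is called a crossing.
\end{definition}

The planar solutions are Eulerian homographic orbits, studied for equal masses in \cite{DP}. With $\nu=2\dot r$ and $p=\eps\dot\zeta_3$, the isosceles solutions are governed by the Hamiltonian
\begin{gather*}
H=K(r,\nu)+\frac{p^2}{2}\Big(\frac1\eps+\frac1{2\cosh^2r}\Big)-2\eps(\coth d-1),\\
K(r,\nu)=\frac{\nu^2}4+\frac{c^2}{4\sinh^2r}-(\coth 2r-1),
\end{gather*}
in which $(r,\nu)$ and $(s,p)$ are conjugate pairs. In particular,
\begin{equation}\label{sp}
\dot s=p\Big(\frac1\eps+\frac1{2\cosh^2r}\Big),\qquad \dot p=-\frac{2\eps\cosh r\sinh s}{\sinh^3d}.
\end{equation}
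The system is invariant under $(s,p)\mapsto(-s,-p)$ and reversible under $(\nu,p)\mapsto(-\nu,-p)$.

From now on we fix $\eps>0$ and $h<0$. Since $d\ge r$, the energy relation gives $r\le r_{\max}$, where $r_{\max}$ does not depend on $c$. Since $\coth x-1<1/x$, it also gives
\begin{equation}\label{bound}
\frac{\nu^2}{4}+\frac{c^2}{4\sinh^2r}\le\frac{1+4\eps}{2r}.
\end{equation}
For $c\ne0$, therefore, $r$ is bounded away from zero, and every isosceles solution is defined and collision-free for all time.

While $s>0$, equations \eqref{sp} show that $p$ decreases. If $p$ becomes non-positive, a crossing follows. If $p$ stays positive, then $s\to\infty$, for otherwise $\dot p$ would be bounded above by a negative constant. The following list is thus exhaustive.

\begin{definition}
An isosceles solution is called, in the future,

(i) hyperbolic if $|s|\to\infty$ and $p$ has a nonzero limit;

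(ii) parabolic if $|s|\to\infty$ and $p\to0$;

(iii) bounded if $s$ is bounded;

(iv) oscillatory if $s$ is unbounded and there are crossings at arbitrarily large times.
\end{definition}

As $r$ is bounded, (iv) agrees with Definition \ref{osc}. Our main result is the following.

\begin{theorem}\label{main}
Consider the curved $3$-body problem in ${\bf H}^3$ with $m_1=m_2>0$ and any $m_3>0$. For every $h<0$ there is $c_0>0$ with the following property. If $0<|c|<c_0$, each of the sixteen combinations of a past and a future type (hyperbolic, parabolic, bounded, or oscillatory) is realized by a collision-free isosceles solution of energy $h$ and angular momentum $c$.
\end{theorem}

The proof occupies Sections 4--7. We begin with two criteria that are uniform in $c$.

\begin{lemma}\label{criteria}
(i) If at some time $sp>0$ and $p^2>4\eps^2(\coth|s|-1)$, then the solution has no later crossing and is hyperbolic in the future. This holds in particular if $sp>0$ and $p^2|s|>4\eps^2$.

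(ii) There is $\delta_0>0$, independent of $c$, such that a non-planar solution with $|s|<1$ and $|p|<\delta_0$ at some time has a crossing at that time or later.
\end{lemma}

\begin{proof}
Let $s,p>0$. From $\sinh d\ge\cosh r\sinh s$ we get $\dot p\ge-2\eps/\sinh^2s$, and we have $\dot s\ge p/\eps$. Hence $p^2-4\eps^2(\coth s-1)$ does not decrease, which proves (i).

For (ii), suppose there is no such crossing. By symmetry we can assume that $s,p>0$ from then on, so $s\to\infty$. For $1\le s\le2$ and $r\le r_{\max}$, equations \eqref{sp} bound $d(p^2)/ds$ above by a negative constant independent of $c$. This is impossible if $\delta_0$ is small.
\end{proof}

\section{The flow near infinity}

In this section $c\ne0$ is small. The inequality $K(r,0)\le h$ is equivalent to
$$c^2/4\le \tfrac12e^{-2r}\tanh r+h\sinh^2r.$$
The right hand side has a simple zero at $r=0$ and exactly one positive zero, which is also simple. It is positive between them and negative afterwards. So for small $c\ne0$ the level $K=h$ is a regular closed curve bounding the disk $K\le h$. Near this curve we use as coordinates $K$ and the angle $\theta\in\mathbb R/2\pi\mathbb Z$ that increases uniformly along the flow of $K$ and vanishes where $r$ is minimal. The map $\nu\mapsto-\nu$ changes $\theta$ into $-\theta$.

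Put $x=e^{-2s}$. Near $x=0$, the function $\coth d-1$ is smooth in $(r,x)$ and equals $2x/\cosh^2r+O(x^2)$. For small $x$ and $p$ we can solve $H=h$ for $K$, and we have $\dot\theta>0$. Taking $\theta$ as time, we obtain
\begin{equation}\label{far}
\frac{ds}{d\theta}=pA(\theta,x,p^2),\qquad\frac{dp}{d\theta}=-xB(\theta,x,p^2),
\end{equation}
where $A$ and $B$ are smooth, positive, and periodic in $\theta$.

Choose $\delta$ small and then $S$ large, so that \eqref{far} holds for $s\ge S$, $|p|\le\delta$, with $\partial_p(pA)>0$ and $\partial_x(xB)>0$, and so that $4\eps^2(\coth S-1)<\delta^2$. For large $S$ the section $\{s=S,\ p\ge0\}$ of the energy level is a closed disk. Its part $p\le\delta$ is a collar of the boundary, with coordinates $(\theta,p)$. By Lemma \ref{criteria}, the points with $p\ge\delta$ escape hyperbolically.

\begin{lemma}\label{graph}
There is a continuous periodic function $g$, with $0<g<\delta$, such that the orbit through $(\theta,S,p)$ returns to $s=0$ if $p<g(\theta)$, escapes parabolically if $p=g(\theta)$, and escapes hyperbolically if $p>g(\theta)$.
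\end{lemma}

\begin{proof}
Returning is an open condition. By Lemma \ref{criteria}, so is hyperbolic escape. For fixed $\theta$, the first occurs at $p=0$ and the second at $p=\delta$, so some intermediate value is parabolic.

Compare two solutions of \eqref{far} that start at the same $(\theta,S)$ with $p_1<p_2\le\delta$, and assume that the first escapes. The differences $s_2-s_1$ and $p_2-p_1$ satisfy a linear system whose off-diagonal coefficients are positive, so they are positive at all later times. Then $x_2<x_1$, and
$$\frac{d}{d\theta}(p_2-p_1)\ge-Cx_1(p_2-p_1)$$
for some constant $C$. The second equation in \eqref{far} shows that $\int x_1\,d\theta<\infty$. Hence $p_2-p_1$ has a positive lower bound, and the second solution is hyperbolic. The parabolic value is thus unique and separates the two other kinds of orbit. Its continuity follows from their openness.
\end{proof}

Using the symmetry $(s,p)\mapsto(-s,-p)$, we identify the crossings with the points of the planar open set
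$$\Sigma=\{(r,\nu)\ |\ H(r,\nu,0,0)<h\},$$
where $p>0$ is determined by the energy. By \eqref{bound}, the area of $\Sigma$ has an upper bound independent of $c$. Let $T$ be the map that takes a crossing to the next one. It preserves $dr\wedge d\nu$. If $\iota(r,\nu)=(r,-\nu)$, reversibility gives $T^{-1}=\iota T\iota$.

The backward flow embeds $\{s=S,\ p>0\}$ into $\Sigma$. By Lemma \ref{graph}, the points at which $T$ is undefined form a closed topological disk $D^+$, whose boundary has zero area. The interior of $D^+$ consists of hyperbolic orbits, and the boundary of parabolic orbits. The disk $D^-=\iota D^+$ has the same area and plays the same role for the past. The map $T$ is a homeomorphism of $\Sigma\setminus D^+$ onto $\Sigma\setminus D^-$.

The coordinates $\theta$ and $y=g(\theta)-p$ on $s=S$ give a chart $\chi^+(\theta,y)$ of an annular neighborhood of $\partial D^+$, with $y>0$ outside $D^+$. Near $\partial D^-$ we use $\chi^-(\theta,y)=\iota\chi^+(-\theta,y)$. For $z\in\Sigma$, let the {\it height} $b(z)$ be the supremum of $s$ up to the next crossing. The function $b\colon\Sigma\to(0,\infty]$ is continuous, and it is infinite exactly on $D^+$.

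\begin{lemma}\label{spiral}
If $b(z)$ is finite and sufficiently large, then
$$z=\chi^+(\theta,y)\quad{\rm and}\quad Tz=\chi^-(\theta+\Theta(z),y'),\quad{\rm with}\ \ y,y'>0.$$
The real function $\Theta$ is continuous, and it is bounded wherever $b$ is bounded. As $b\to\infty$, we have $y,y'\to0$ and $\Theta\to\infty$, uniformly in $z$.
\end{lemma}

\begin{proof}
The orbit enters the region $s\ge S$ with $p<\delta$, and by reversibility it leaves with $p>-\delta$. So \eqref{far} holds throughout. Let $\Theta$ be the increase of $\theta$ during this passage. If $b$ is bounded, then $dp/d\theta$ is bounded away from zero, so $\Theta$ is bounded. Since $ds/d\theta$ is bounded, $\Theta\to\infty$ as $b\to\infty$. For every $\eta>0$, the set $0\le p\le g(\theta)-\eta$ is compact and consists of returning orbits, so $b$ is bounded on it. Thus $y\to0$. The same argument for the reversed orbit gives $y'\to0$.
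\end{proof}

Since $D^-$ does not meet the range of $T$, the disks $D^-,TD^-,T^2D^-,\dots$ are disjoint for as long as they are defined. Hence there is a least $k\ge1$ such that
$$\Delta=T^{k-1}D^-$$
meets $D^+$, and
\begin{equation}\label{area}
k\le {\rm area}(\Sigma)/{\rm area}(D^-).
\end{equation}

\begin{definition}
The value $c$ is called degenerate if $\Delta=D^+$.
\end{definition}

For a degenerate $c$, every solution that is hyperbolic in the past has exactly $k$ crossings. We will contradict this property with orbits that pass near triple collision.

\section{The flow near triple collision}

For $\lambda>0$, multiply $r,s$ by $\lambda$, the momenta $\nu,p$ by $\lambda^{-1/2}$, the constant $c$ by $\lambda^{1/2}$, and time by $\lambda^{3/2}$. The rescaled system has the Hamiltonian
$$H_\lambda=\lambda H(\lambda r,\lambda^{-1/2}\nu,\lambda s,\lambda^{-1/2}p;\lambda^{1/2}c)$$
and the energy $\lambda h$. It extends smoothly to $\lambda=0$. For $\lambda=c=0$ we obtain the {\it limit system}, which has zero energy and the Lagrangian
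$$\mathcal L=\dot r^2+\frac\mu2\dot s^2+\frac1{2|r|}+\frac{2\eps}{\sqrt{r^2+s^2}},\qquad\mu=\frac{2\eps}{2+\eps}.$$
Here $p=\mu\dot s$. A double collision ($r=0$, $s\ne0$) is continued as an elastic bounce, which we record by letting $r$ change sign.

Set $\sqrt2\,r=\rho\sin\varphi$ and $\sqrt\mu\,s=\rho\cos\varphi$, with $\varphi\in\mathbb R$. The force function becomes $V(\varphi)/\rho$, where
$$V=(2X)^{-1/2}+2\eps\,(\mu^{-1}-X/\eps)^{-1/2},\qquad X=\sin^2\varphi.$$
This expression is strictly convex in $X$. Its minimum is attained at the equilateral configurations, $\varphi\in\pm\alpha+\pi\mathbb Z$, where $\alpha\in(\pi/6,\pi/2)$ and the minimal value are given by
$$\tan^2\alpha=\frac{2+\eps}{3\eps},\qquad V_L=\frac{(1+2\eps)^{3/2}}{(2+\eps)^{1/2}}.$$
We call the intervals $(-\alpha,\alpha)+j\pi$ {\it arms}, and the intervals $(\alpha,\pi-\alpha)+j\pi$ {\it Eulerian sectors}. Double collisions occur at the centers of the arms, and crossings at the centers of the Eulerian sectors.

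In McGehee's variables $v=\rho^{1/2}\dot\rho$, $w=\rho^{3/2}\dot\varphi$, and $d\tau=\rho^{-3/2}dt$, with a prime denoting $d/d\tau$, we have $\rho'=\rho v$ and
\begin{equation}\label{mcg}
\varphi'=w,\quad v'=\frac{w^2}2,\quad w'=-\frac{vw}2+\frac{dV}{d\varphi},\quad v^2+w^2=2V.
\end{equation}
Put $v_L=\sqrt{2V_L}$ and $v_E=\sqrt{2V(\pi/2)}$.

\begin{lemma}\label{ends}
Suppose that $v>v_L$ at some time. Then $\varphi$ remains in one arm or in one Eulerian sector from that time on.

(i) In an arm, we eventually have $sp>0$ and $p^2|s|>4\eps^2$.

(ii) In an Eulerian sector, $\varphi$ tends to the center and $(v,w)\to(v_E,0)$. If $\eps<55/4$, a non-planar solution has infinitely many crossings.
\end{lemma}

\begin{proof}
Since $v$ does not decrease and $2V\ge v^2$, the angle $\varphi$ stays in a compact part of one component of $\{V>V_L\}$.

(i) We claim that $v\to\infty$. Suppose $v$ is bounded. We have $dv/|d\varphi|=\frac12\sqrt{2V-v^2}$, so each double collision increases $v$ by at least a fixed amount, and there are only finitely many. After the last one, we can assume $0<\varphi\le\alpha_1<\alpha$, where $dV/d\varphi$ is bounded above by a negative constant. The equation for $w$ then makes $w$ eventually smaller than a negative constant. This produces another collision, so the claim is proved.

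The energy relation gives $|r\dot r|=O(\rho^{1/2})$. Since $\rho^{1/2}v=2r\dot r+sp$, it follows that $sp/\rho^{1/2}\to\infty$. As $|s|=O(\rho)$, we obtain $p^2|s|\to\infty$.

(ii) The orbit of \eqref{mcg} is bounded and $v$ is monotone. On its limit set $w=0$, hence $dV/d\varphi=0$, which proves the convergence. At $\varphi=\pi/2$ we have $V=(1+4\eps)/\sqrt2$ and $d^2V/d\varphi^2=-7/\sqrt2$. The eigenvalues of the rest point in the $(\varphi,w)$ plane therefore satisfy
\begin{equation}\label{eigen}
\xi^2+\frac{v_E}2\,\xi+\frac7{\sqrt2}=0.
\end{equation}
The discriminant is $(4\eps-55)/(2\sqrt2)$, so the rest point is a focus when $\eps<55/4$.
\end{proof}

By reversibility, the same conclusions hold in the past if $v<-v_L$ at some time. In the band $|v|<v_L$ we have $w\ne0$, and the orbits with $w>0$ are the graphs of the solutions of
\begin{equation}\label{band}
\frac{dv}{d\varphi}=\frac12\sqrt{2V(\varphi)-v^2}.
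\end{equation}
The right hand side has integrable singularities at $\pi\mathbb Z$, and it is uniformly Lipschitz in $v$ on compact subsets of $(-v_L,v_L)$. The solution with $v(\varphi_0)=0$ runs from $-v_L$ to $v_L$ on an interval that we denote by $(f_-(\varphi_0),f_+(\varphi_0))$.

The function $\arcsin(v/v_L)$ has derivative at least $1/2$, with equality only at equilateral configurations. Consequently
\begin{equation}\label{long}
\varphi_0-\pi<f_-(\varphi_0)<f_+(\varphi_0)<\varphi_0+\pi.
\end{equation}
The same bound shows that the angle still to be swept is uniformly small when $v$ is close to $\pm v_L$, so $f_\pm$ are continuous. They are non-decreasing and commute with translation by $\pi$.

If $f_+$ lies in an arm or in an Eulerian sector, the orbit passes $v=v_L$ with $w\ne0$, and Lemma \ref{ends} applies. We then say that the orbit {\it ends} there. Similarly, it {\it comes from} the arm or sector containing $f_-$.

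Inequality \eqref{long} bounds the swept angle from above. The next lemma bounds it from below.

\begin{lemma}\label{short}
For every $\eps>0$, if $f_-(\varphi_0)=\alpha$, then $f_+(\varphi_0)>\pi+\alpha$.
\end{lemma}

\begin{proof}
Suppose not, and extend $v$ by the constant $v_L$ to the whole interval $[\alpha,\pi+\alpha]$. On the half-plane $\alpha\le\varphi\le\pi+\alpha$, put $G=2\rho^{1/2}v(\varphi)$. By \eqref{band}, in the metric $d\rho^2+\rho^2d\varphi^2$ we have $|\nabla G|^2\le2V/\rho$. Hence $\mathcal L\ge dG/dt$ along every path in this half-plane. Equality holds along the homothetic collision-ejection path
$$(r,s)(t)=-\ell\,{\rm sgn}(t)\,|t|^{2/3}\big(1/2,\sqrt3/2\big),$$
where $\ell>0$ is chosen to make the energy zero. This path thus minimizes the action, for fixed ends, among the paths of the half-plane.

Now keep $r$ and replace $s$ by $s-\ell\psi(t)$. Here $\psi$ is even, equals $1$ on $[0,t_*]$, vanishes on $[2t_*,\infty)$, and is linear in between. The new path lies in the half-plane. Since $\dot s$ is even and $\dot\psi$ is odd, the kinetic part of the action changes by $O(1/t_*)$. The intervals $t_*\le|t|\le2t_*$ contribute $O(t_*^{-1/3})$ to the change of the potential part. With $u=|t|^{2/3}$, the total change therefore tends, as $t_*\to\infty$, to $3\eps I/\ell$, where
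\begin{gather*}
I=\int_0^\infty u^{1/2}\Big(F(u)-\frac2u\Big)du,\\
F(u)=(u^2+\sqrt3u+1)^{-1/2}+(u^2-\sqrt3u+1)^{-1/2}.
\end{gather*}
By the Cauchy--Schwarz inequality,
$$F(u)^2\le\frac{4(1+u^2)}{1-u^2+u^4}=\frac{4(1+u^2)^2}{1+u^6},$$
so $F(u)\le2(1+u^2)$. Using $F(1/u)=uF(u)$, we find
$$I=\int_0^1\big[u^{1/2}F-2u^{-1/2}+u^{-3/2}(F-2)\big]du\le\frac43+\frac47-4+\frac43=-\frac{16}{21}.$$
The action decreases, which is a contradiction.
\end{proof}

When the third body is heavy, the Eulerian rest point is not a focus, and we need one more estimate.

\begin{lemma}\label{heavy}
If $\eps\ge55/4$, then $f_+(0)>\pi-\alpha$.
\end{lemma}

\begin{proof}
The formulas for $V$ and $V_L$ give
$$V\le2\sqrt2\,\eps\Big(1+\frac1{4\eps|\sin\varphi|}\Big),\qquad V_L\ge2\sqrt2\,\eps\Big(1-\frac1{2\eps}\Big)^{1/2}.$$
Hence $V/V_L\le1.019+0.0186/|\sin\varphi|$. Moreover $\alpha<0.56$, and $\sin\varphi\ge0.94\varphi$ on $[0,0.56]$. So $V/V_L\le1.02+0.02/\varphi$ on $(0,\alpha]$, while $V/V_L\le V(\pi/2)/V_L<1.04$ on $[\alpha,\pi-\alpha]$.

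Let $\bar v=v/v_L$, where $v$ solves \eqref{band} with $v(0)=0$. Splitting the integral at $\varphi=0.01$, we get
\begin{align*}
2\bar v(\alpha)&\le\int_0^{0.56}\Big(1.02+\frac{0.02}\varphi\Big)^{1/2}d\varphi\\
&\le0.2\sqrt{0.0302}+\int_{0.01}^{0.56}\Big(1.01+\frac{0.01}\varphi\Big)d\varphi<0.64.
\end{align*}
Thus $\arcsin(\bar v/\sqrt{1.04})<18.5^\circ$ at $\varphi=\alpha$. On $[\alpha,\pi-\alpha]$, whose length is less than $120^\circ$, this function has derivative at most $1/2$. So $\bar v^2<1.04\sin^2 78.5^\circ<0.999$ on the whole interval.
\end{proof}

We can now collect the orbits that will be needed.

\begin{lemma}\label{orbits}
(i) For every $\eps>0$, the limit system has a solution that comes from an arm and ends in an Eulerian sector.

(ii) For $\eps\ge55/4$, there is such a solution with at least two crossings. There is also a solution that comes from an arm, ends in an arm, and has exactly two crossings.
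\end{lemma}

\begin{proof}
The set on which $-\alpha<f_-<\alpha$ is an interval $(\varphi_1,\varphi_2)$, with $f_-(\varphi_1)=-\alpha$ and $f_-(\varphi_2)=\alpha$. By \eqref{long} and Lemma \ref{short},
$$f_+(\varphi_1)<2\pi-\alpha\quad{\rm and}\quad f_+(\varphi_2)>\pi+\alpha.$$
So $f_+$ takes on $(\varphi_1,\varphi_2)$ a value in the Eulerian sector $(\pi+\alpha,2\pi-\alpha)$. This proves (i).

If $\eps\ge55/4$, Lemma \ref{heavy} and \eqref{long} give $2\pi-\alpha<f_+(\pi)<2\pi$. By the symmetry about $\varphi=\pi$, we have $0<f_-(\pi)<\alpha$. This orbit joins two arms, and its only crossings are at $\pi/2$ and $3\pi/2$. By continuity, $f_+$ also takes on $(\varphi_1,\pi)$ a value in $(3\pi/2,2\pi-\alpha)$. The corresponding orbit has these two crossings as well, and it ends in an Eulerian sector.
\end{proof}

\section{Splitting of the parabolic orbits}

To transfer these orbits to the curved problem, we need continuous dependence through double collisions. Let $\xi=e^{i\omega}\sinh r$, and let $\varpi\in\mathbb C$ be the conjugate momentum. Regarding complex numbers as plane vectors, we can write
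$$H=\frac{|\varpi|^2+(\xi\cdot\varpi)^2}4-\frac{1+2|\xi|^2}{2|\xi|\sqrt{1+|\xi|^2}}+H_1(|\xi|^2,s,p),$$
where $H_1$ is smooth away from triple collision. Under the Levi-Civita transformation $\xi=u^2$, $\varpi=\tilde u/(2\bar u)$, \cite{LC}, the function $|u|^2(H-h)$ becomes smooth at $u=0$. The same holds for the rescaled systems, smoothly in $\lambda\ge0$.

Consequently, on a compact time interval without triple collision and with no collision at its ends, solutions depend continuously on $\lambda$, $c$, and the initial conditions. The convergence is uniform for $|r|,s,p$, and it holds for $\nu$ at the ends. Crossings are transversal, so they persist, and their number is locally constant if none occurs at an end.

\begin{theorem}\label{split}
For every $\eps>0$ and $h<0$, no sufficiently small $c\ne0$ is degenerate.
\end{theorem}

\begin{proof}
The condition $p^2|s|>4\eps^2$ is open and invariant under our rescaling. Take a solution of the limit system that comes from an arm. By Lemma \ref{ends}, it has a compact segment that begins with $sp<0$ and $p^2|s|>4\eps^2$, and this segment can be extended arbitrarily far into the future. We perturb it first to a small $\lambda>0$, adjusting the initial point so that the energy is $\lambda h$, and then to all sufficiently small $c\ne0$. By Lemma \ref{criteria}, the resulting solutions of the curved problem are hyperbolic in the past and have no crossing before the segment.

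Applying this to a segment with one crossing, we see that $D^-$ contains a fixed open set for all small $c\ne0$. By \eqref{area}, there is then a number $k_0$ such that $k\le k_0$ for all small $c\ne0$.

Let $\eps<55/4$. By Lemmas \ref{ends} and \ref{orbits}, we can choose a segment with $k_0+1$ crossings. For all small $c\ne0$ we obtain a solution that is hyperbolic in the past and has more than $k$ crossings. Hence $c$ is not degenerate.

Let $\eps\ge55/4$. The solution of Lemma \ref{orbits} that joins two arms gives, for all small $c\ne0$, a solution that is hyperbolic in both time directions and has exactly two crossings. It remains to find one that is hyperbolic in the past and has at least three.

For this we use the solution that has two crossings and ends in an Eulerian sector. Consider the curved system with $c=0$ in the coordinates $\rho,\varphi$, and put $v=\rho^{1/2}p_\rho$ and $w=\rho^{-1/2}p_\varphi$, where $p_\rho,p_\varphi$ are the conjugate momenta. Over an Eulerian sector, $\rho H$ is a smooth function of $(\rho,\varphi,v,w)$ up to $\rho=0$. In the time $\tau$, the flow on the energy level extends smoothly to $\rho=0$, where it reduces to \eqref{mcg}.

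The Eulerian rest point of this flow is hyperbolic. Its eigenvalues are $v_E>0$ and the two roots of \eqref{eigen}, which have negative real parts. Its stable manifold lies in $\rho=0$, and its unstable manifold is the planar ejection orbit, on which $s=p=0$.

As $\lambda\to0$, the endpoint of a sufficiently long perturbed segment tends to a point of the stable manifold, while having $\rho>0$. The orbit therefore later passes arbitrarily close to a given point of the unstable manifold. We can thus fix $\lambda$ so that $|s|<1$ and $|p|<\delta_0$ at some time after the second crossing. These inequalities persist for small $c\ne0$, and Lemma \ref{criteria}(ii) provides a third crossing. So $c$ is not degenerate in this case either.
\end{proof}

\section{Existence of oscillatory solutions}

In this section we prove Theorem \ref{main}. Fix a small $c\ne0$, so that $\Delta\ne D^+$. The map $\Phi=T^{k-1}$ is a homeomorphism of a neighborhood of $D^-$ onto a neighborhood of $\Delta$.

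\subsection{Winding paths}
The closed disks $\Delta$ and $D^+$ intersect, are distinct, and have the same area. So neither contains the other. It follows that $\partial\Delta$ meets $D^+$ and that there exist

(a) a point $\Phi\chi^-(\theta_a,0)$ of $\partial\Delta$ outside $D^+$;

(b) a point $\chi^+(\theta_e,0)$ of $\partial D^+$ outside $\Delta$;

(c) an arc $\beta$ that starts on $\partial\Delta$ and otherwise lies in $({\rm int}\,D^+)\setminus\Delta$.

\noindent To obtain (c), join a point of $\partial\Delta\cap D^+$ to a point of $({\rm int}\,D^+)\setminus\Delta$ through the interior of $D^+$, and keep the part after the last contact with $\Delta$.

Let $N$ be the closed annulus $0\le y\le\eta$ in the chart $\chi^-$. We take $\eta>0$ so small that $\Phi$ is defined on $N$, that $\Phi N$ contains neither the point in (b) nor the end of $\beta$, and that the segment $\Phi\chi^-(\{\theta_a\}\times[0,\eta])$ is disjoint from $D^+$. An initial part of $\beta$ then pulls back under $\Phi$ to an arc in $N$ that joins $y=0$ to $y=\eta$. Let $L_0$ be the length of the range of $\theta$ on a lift of this arc.

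We call a path {\it winding} if it lies in the part $0<y<\eta$ of $N$ and the lifted angles of its ends differ by at least $L=L_0+2\pi$. Such a path meets both the segment $\theta=\theta_a$ and the above arc.

Choose $B_0$ larger than all the heights on $\Phi\chi^-(\{\theta_a\}\times[0,\eta])$. Increasing $B_0$, we can also assume that Lemma \ref{spiral} applies, with $y'<\eta$, to all finite heights $b\ge B_0$. By (b), we can further assume that the points of $\Phi N$ with such heights have $\theta\ne\theta_e$ in the chart $\chi^+$.

The image under $\Phi$ of any winding path then contains a point of height less than $B_0$ and a point of ${\rm int}\,D^+$. It therefore also contains a point of $\partial D^+$.

\begin{lemma}\label{stretch}
For every $B\ge B_0$ there is a finite $B'>B$ such that each winding path has a subpath on which $B\le b\circ\Phi\le B'$ and whose image under $T^k$ is winding.
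\end{lemma}

\begin{proof}
By Lemma \ref{spiral}, we can choose $B'$ so that every value of $\Theta$ at height $B'$ exceeds every value at height $B$ by at least $L+2\pi$. Along a winding path, $b\circ\Phi$ is continuous and takes both a value less than $B$ and the value $\infty$. So there is a subpath on which it passes from $B$ to $B'$ and stays between them. On the image of this subpath under $\Phi$, the angle of the chart $\chi^+$ avoids $\theta_e$, so it varies by less than $2\pi$. Hence $\theta+\Theta$ changes by at least $L$.
\end{proof}

\subsection{Bounded and oscillatory solutions}
Let $B_j\ge B_0$, $j\in\mathbb Z$, be arbitrary. The sets
$$N_j=\{z\in N\ |\ B_j\le b(\Phi z)\le B_j'\}$$
are compact, and $T^k$ is continuous on them. By repeated use of Lemma \ref{stretch}, for every $m$ there are points $z_j\in N_j$, $|j|\le m$, with $z_{j+1}=T^kz_j$. A diagonal argument gives such a sequence for all $j\in\mathbb Z$.

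The corresponding solution has crossings at arbitrarily large positive and negative times. Every $k$-th excursion has its height in $[B_j,B_j']$. The other heights are uniformly bounded, because the compact sets $N,TN,\dots,T^{k-2}N$ are disjoint from $D^+$.

The solution is thus bounded in the future if $B_j$ is constant for $j\ge0$, and oscillatory in the future if $B_j\to\infty$ as $j\to\infty$. The same choices can be made independently for $j<0$. This gives four of the sixteen combinations.

\subsection{Solutions coming from infinity}
Follow $\partial\Delta$ from the point in (a) until it first meets $D^+$. We obtain a path in $\Delta\setminus D^+$ that converges to a point of $\partial D^+$ and consists of orbits parabolic in the past.

Likewise, join a point of $({\rm int}\,\Delta)\setminus D^+$ to $\Delta\cap D^+$ through the interior of $\Delta$, and stop at the first contact with $D^+$. This path consists of orbits hyperbolic in the past.

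Along either path, the angle of the chart $\chi^+$ converges and $b\to\infty$. By Lemma \ref{spiral}, the image of the path under $T$ contains a winding path $\gamma$, all of whose points have the chosen past type.

Since $\Phi\gamma$ meets ${\rm int}\,D^+$ and $\partial D^+$, the path $\gamma$ contains points that are hyperbolic in the future and points that are parabolic in the future. For any sequence $B_j$, $j\ge0$, Lemma \ref{stretch} also gives nested subpaths of $\gamma$ whose intersection contains a point $z$ with $T^{jk}z\in N_j$ for all $j\ge0$. So $\gamma$ contains points that are bounded in the future and points that are oscillatory in the future.

We have obtained eight further combinations. The remaining four follow by reversing time, and Theorem \ref{main} is proved. \qed

\medskip

These oscillations grow very slowly. By Lemma \ref{criteria}(i), a solution that is not hyperbolic in the future has $|\dot s|=O(e^{-|s|})$ whenever $|s|\ge1$ is increasing. Hence $|s|\le\log t+O(1)$, in contrast with the Euclidean scale $t^{2/3}$.

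\section{The case of two bodies}

The curved $2$-body problem does not reduce to the Kepler problem, so it is natural to ask whether it too has oscillatory solutions. Let $M=m_1+m_2$ and $R=d_{12}$, and let ${\bf e}_i$ be the unit tangent at $\q_i$ of the geodesic directed from $\q_1$ to $\q_2$. Write
$$\dot\q_i=a_i{\bf e}_i+{\bf u}_i,$$
where ${\bf u}_i$ is orthogonal to $\q_1$ and $\q_2$. Put
$$P=m_1a_1+m_2a_2,\quad Q=|{\bf u}_1|^2+|{\bf u}_2|^2,\quad Y={\bf u}_1\odot{\bf u}_2.$$
Since $\q_1\wedge{\bf e}_1=\q_2\wedge{\bf e}_2$, the first integral $\mathcal C=-{\bf J}\odot{\bf J}$ equals
$$\mathcal C=P^2+m_1^2|{\bf u}_1|^2+m_2^2|{\bf u}_2|^2+2m_1m_2Y\cosh R.$$
It is a Casimir function of the kind used in the reductions of \cite{Shch}, \cite{BGMM}.

\begin{theorem}\label{two}
In the curved $2$-body problem in ${\bf H}^3$ with arbitrary masses, no solution with $(h,\mathcal C)\ne(0,0)$ is oscillatory. In particular, the oscillatory solutions form a set of measure zero.
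\end{theorem}

\begin{proof}
We have $\dot R=a_2-a_1$. The components of $\dot{\bf e}_1$ and $\dot{\bf e}_2$ orthogonal to $\q_1$ and $\q_2$ are $({\bf u}_2-{\bf u}_1\cosh R)/\sinh R$ and $({\bf u}_2\cosh R-{\bf u}_1)/\sinh R$. Equations \eqref{motion} then give
\begin{gather}
\ddot R=\frac{Q\cosh R-2Y}{\sinh R}-\frac M{\sinh^2R},\label{R}\\
\frac{d}{dt}|{\bf u}_i|^2=(-1)^{i+1}\,2a_i\,\frac{|{\bf u}_i|^2\cosh R-Y}{\sinh R},\quad i=1,2.\label{u}
\end{gather}
The energy integral yields
\begin{gather}
2Mh=P^2+O(\dot R^2+Q+e^{-2R})\quad{\rm for}\ R\ge1,\label{P}\\
2Mh-\mathcal C=m_1m_2\big[\dot R^2+Q-2Y\cosh R-2M(\coth R-1)\big].\label{C}
\end{gather}

Consider an oscillatory solution. It makes excursions above some fixed value of $R$, whose maxima $R_n$ tend to infinity. Shift time so that the $n$-th maximum occurs at $t=0$. There $\dot R=0$ and $\ddot R\le0$, so \eqref{R} and $2|Y|\le Q$ give $Q(0)=O(e^{-2R_n})$. Letting $n\to\infty$ in \eqref{P} and \eqref{C}, we obtain $\mathcal C=2Mh\ge0$.

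It remains to exclude $h>0$. Since the left hand side of \eqref{C} vanishes, we have
\begin{equation}\label{lower}
Q(0)\ge\frac{2M(\coth R_n-1)}{1+\cosh R_n}\ge c_1e^{-3R_n},
\end{equation}
where $c_1,c_2,\dots$ denote positive constants independent of $n$. Let $Z=|{\bf u}_1|^2-|{\bf u}_2|^2$. By relabeling the bodies we can assume $Z(0)\ge0$, and by reversing time we can then assume $P(0)>0$. Put $a=\sqrt{2h/M}$ and $t_n=3R_n/a$.

As long as $R\ge R_n-1$, equation \eqref{R} gives $\ddot R\ge Q/2-c_2e^{-2R_n}$. For large $n$, the inequality $R\ge R_n-1$ therefore persists on $[0,t_n+1]$. This interval thus belongs to the excursion, so $R\le R_n$ on it. Integrating twice, we obtain
\begin{equation}\label{upper}
\int_0^{t_n}Q\,dt=O(R_n^2e^{-2R_n}).
\end{equation}
The speeds are bounded for $R\ge1$, so \eqref{u} gives $|\dot Q|\le c_3Q$. By \eqref{upper} and \eqref{R}, both $Q$ and $\dot R$ tend to zero uniformly on $[0,t_n]$. By \eqref{P}, both $a_1$ and $a_2$ tend uniformly to $a$.

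Equations \eqref{u} now imply that $\dot Z\ge aQ$ on $[0,t_n]$ for large $n$. The function $y(t)=\int_0^tQ\,dt$ thus satisfies $\dot y=Q\ge Z\ge ay$. By \eqref{lower} and $|\dot Q|\le c_3Q$, we have $y(1)\ge c_4e^{-3R_n}$. Hence $y(t_n)\ge c_4e^{-a}$, which contradicts \eqref{upper}.
\end{proof}

Apart from the level $h=\mathcal C=0$, on which we have not decided the question, three is therefore the smallest number of bodies that can oscillate in hyperbolic space. Our construction for three bodies relies on the isosceles symmetry, so the case of three distinct masses remains open.

\end{document}
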